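\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Vhat}{\widehat{V}}
\numberwithin{equation}{section}

\begin{document}
\title{$p$-adic vertex operator algebras by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

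\begin{abstract}
We give a short, uniform proof of the theorem of Franc and Mason that the Virasoro, Heisenberg and Monster vertex operator algebras have $p$-adic versions. No previously constructed integral form is used. Instead we show that any finite set of strong generators produces one, once a generator of weight $k$ is multiplied by $N^k$ for a suitable common denominator $N$. Thus every strongly finitely generated vertex operator algebra over $\Qp$ has a $p$-adic completion, compatible with any given finite group of automorphisms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we simplify the construction of the basic examples of $p$-adic vertex operator algebras (VOAs). These were defined by Franc and Mason \cite{FM}, who obtain them by completing an ordinary VOA with respect to a lattice that is closed under all products. The completion is a formal matter, and the work lies in finding the lattice.

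In \cite{FM} each example has its own source of lattices. The Heisenberg VOA has an evident one, and the Virasoro VOA is handled through Mason's construction over commutative rings \cite{Mason}. The Moonshine module requires a theorem of Dong and Griess \cite[Theorem 5.9]{DG}. Its proof begins with an explicit integral basis of the Leech lattice VOA, and passes to the Moonshine module by means of an elementary abelian $2$-subgroup of the Monster and the action of its normalizer. Carnahan \cite{Carnahan} constructs a self-dual lattice by orbifold methods. The survey \cite{FM3} also takes a lattice as given. The non-archimedean theory of Kac and Berkovich \cite{Kac} constructs free field, Virasoro and affine examples by an extension theorem.

Our point is that a lattice comes for free from a finite set of strong generators. Each singular coefficient $a(i)b$ in the operator product of two generators has weight less than $\wt a+\wt b$. Replacing every generator $a$ by $N^{\wt a}a$ therefore multiplies each structure constant by a \emph{positive} power of $N$. There are finitely many structure constants, so one $N$ makes them all integral. A Poincar\'e--Birkhoff--Witt argument then shows that the monomials in the new generators span the desired lattice.

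The ingredients have precedents. The filtration by total weight of generators is that of Li \cite{Li}, see also \cite{KL}, and we simply run the usual argument over a ring. The integrality of the associator formula is exploited in \cite{DG,McRae}. Rescaling generators to shrink their brackets is familiar for Lie lattices, and occurs for vertex algebras in the large level limits of \cite{CL}. We are not aware of an earlier use of it to produce integral forms of general VOAs.

The paper is organized as follows. Section \ref{s:primer} collects definitions, Section \ref{s:forms} constructs the lattice, and Section \ref{s:completion} completes it. Sections \ref{s:vir} and \ref{s:monster} check the hypothesis in the three examples. Together they prove the following result, whose last sentence contains \cite[Theorem 1.1]{FM}.

\begin{thm}\label{t:main}
Let $p$ be any prime, let $V$ be a strongly finitely generated VOA over $\Qp$, and let $G$ be a finite group of automorphisms of $V$. Then $V$ has a completion $\Vhat$ which is a submultiplicative $p$-adic VOA, whose integral $L(0)$-eigenspaces are those of $V$, and on which $G$ acts by isometric automorphisms. In particular, the Virasoro VOA of any central charge $c\in\Qp$, the Heisenberg VOA, and the Moonshine module with its Monster action all have $p$-adic versions.
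\end{thm}

For the Heisenberg VOA, and for the Virasoro VOA in the range $c/2\in\Zp$ treated in \cite{FM}, we get the same completions as Franc and Mason. About the Moonshine module we quote two classical facts: it is defined over $\QQ$ together with its Monster action, and it is $C_2$-cofinite. Neither says anything about denominators, and we use no property of the Monster except that it is finite.

Section \ref{s:characters} is not needed for Theorem \ref{t:main}. There we recover the connection with Serre's $p$-adic modular forms, replacing the Kummer congruences of \cite{FM} by a Mahler expansion. One of the supplementary statements in \cite{FM} needs a correction, which is explained in Remark \ref{r:correction}.

\subsection{Notation and terminology}
\begin{enumerate}
\item[---] $(A,K)$ denotes either $(\ZZ,\QQ)$ or $(\Zp,\Qp)$;
\item[---] a VOA without the adjective \emph{$p$-adic} is an ordinary one, as in \cite{FLM,LL};
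\item[---] $V_n$ is the space of states of weight $n$, and $\wt a=n$ for $a\in V_n$;
\item[---] numbered references to \cite{FM} are to its arXiv version.
\end{enumerate}

\section{Primer on vertex operator algebras}\label{s:primer}

\subsection{Algebraic VOAs}
Let $(V,Y,\bone,\omega)$ be a VOA over $K$, with $Y(u,z)=\sum_n u(n)z^{-n-1}$ and $L(n)=\omega(n+1)$. Recall that $\bone(n)=\delta_{n,-1}\id$, that $u(-1)\bone=u$, that $u(n)\bone=0$ for $n\geq0$, and that
\[
\wt(u(n)v)=\wt u+\wt v-n-1
\]
for homogeneous $u,v$. For $r,s,t\in\ZZ$ the Jacobi identity reads
\begin{multline}\label{eq:jacobi}
\sum_{i\geq0}\binom ri(u(t+i)v)(r+s-i)w\\
=\sum_{i\geq0}(-1)^i\binom ti\bigl\{u(r+t-i)v(s+i)w-(-1)^tv(s+t-i)u(r+i)w\bigr\}.
\end{multline}
Its cases $t=0$ and $r=0$ are the commutator and associator formulas:
\begin{align}
[u(r),v(s)]w&=\sum_{i\geq0}\binom ri(u(i)v)(r+s-i)w,\label{eq:comm}\\
(u(t)v)(s)w&=\sum_{i\geq0}(-1)^i\binom ti\bigl\{u(t-i)v(s+i)w-(-1)^tv(s+t-i)u(i)w\bigr\}.\label{eq:assoc}
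\end{align}
These are finite sums with integer coefficients.

\begin{dfn}
Let $S\subseteq V$ be a finite set of nonzero homogeneous states of positive weight. A \emph{word} is an expression
\[
W=a_1(n_1)\cdots a_k(n_k)\qquad(k\geq0,\ a_j\in S,\ n_j\in\ZZ).
\]
Its \emph{length} is $k$ and its \emph{degree} is $\sum_j\wt a_j$. If all the $n_j$ are negative we call $W\bone$ a \emph{monomial}. We say that $S$ \emph{strongly generates} $V$ if the monomials span $V$, and that $V$ is \emph{strongly finitely generated} if such an $S$ exists.
\end{dfn}

A monomial has weight $\sum_j(\wt a_j-n_j-1)$. Hence \emph{the degree of a monomial is at most its weight}, and there are only finitely many monomials of each weight.

\subsection{$p$-adic VOAs}
The next definition assembles the axioms from Sections 4 and 6 of \cite{FM}.

\begin{dfn}\label{d:pvoa}
A \emph{$p$-adic VOA} is an ultrametric Banach space $B$ over $\Qp$, with norm taking values in $\abs{\Qp}$, together with states $\bone,\omega$ and bilinear products $u(n)v$ for $n\in\ZZ$, such that:
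\begin{enumerate}
\item $\abs{Y(u,z)}:=\sup_n\abs{u(n)}$ is finite, and $u\mapsto Y(u,z)$ is continuous for this norm;
\item $u(n)v\to0$ as $n\to+\infty$;
\item $\abs{\bone}\leq1$, $u(-1)\bone=u$, and $u(n)\bone=0$ for $n\geq0$;
\item the Jacobi identity \eqref{eq:jacobi} holds, as an identity of convergent series;
\item the operators $L(n)=\omega(n+1)$ satisfy the Virasoro relations for some central charge $c\in\Qp$, and $[L(-1),u(n)]=-nu(n-1)$;
\item the eigenspaces of $L(0)$ for eigenvalues $k\in\ZZ$ are finite-dimensional, vanish for $k\ll0$, and span a dense subspace.
\end{enumerate}
It is \emph{submultiplicative} if $\abs{u(n)v}\leq\abs u\abs v$ for all $u,v,n$.
\end{dfn}

\section{Integral forms from strong generators}\label{s:forms}

\begin{dfn}
An \emph{integral form} of a VOA $V$ over $K$ is an $A$-submodule $R=\bigoplus_nR_n$ that contains $\bone$ and is closed under all products $u(n)v$, and such that each $R_n$ is a finitely generated $A$-submodule spanning $V_n$.
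\end{dfn}

We first show that integrality need only be checked on the singular products of generators.

\begin{prop}\label{p:straighten}
Suppose that $S$ strongly generates $V$ and that
\begin{equation}\label{eq:integral}
a(i)b\ \text{ is an $A$-linear combination of monomials for all $a,b\in S$ and $i\geq0$.}
\end{equation}
Then the $A$-span $R$ of the monomials is an integral form of $V$. For any total order on the negative modes of elements of $S$, the ordered monomials already span $R$.
\end{prop}
\begin{proof}
Since there are finitely many monomials of each weight and they span $V$, only closure under products and the last assertion need proof. Let $F_d\subseteq\Endo(V)$ be the $A$-span of the words of degree at most $d$, so that $F_dF_e\subseteq F_{d+e}$ and $F_{-1}=0$. We claim that
\begin{equation}\label{eq:modes}
u\in F_d\bone\quad\Longrightarrow\quad u(n)w\in F_dw\qquad(n\in\ZZ,\ w\in V).
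\end{equation}
We may take $u=W\bone$ for a word $W$, and use induction on its length, the case $u=\bone$ being clear. If $u=a(m)u'$, then \eqref{eq:assoc} writes $u(n)w$ as an integer combination of states $a(j)u'(l)w$ and $u'(l)a(j)w$. By induction these lie in $F_dw$, which proves \eqref{eq:modes}.

In \eqref{eq:integral} we may discard all monomials whose weight differs from that of $a(i)b$. The remaining ones have degree less than $\wt a+\wt b$. So \eqref{eq:comm} and \eqref{eq:modes} give
\[
[a(m),b(n)]w\in F_{\wt a+\wt b-1}\,w\qquad(a,b\in S,\ m,n\in\ZZ,\ w\in V).
\]
Consequently, permuting the factors of a word $W$ of degree $d$ changes $W\bone$ only by an element of $F_{d-1}\bone$. If $W$ has a factor $a(n)$ with $n\geq0$, move it to the right end, where it kills $\bone$. Otherwise put the factors in order. By induction on $d$, every element of $F_d\bone$ is an $A$-linear combination of ordered monomials. Thus $R=\bigcup_dF_d\bone$, and this is closed under products by \eqref{eq:modes}.
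\end{proof}

Next we show that condition \eqref{eq:integral} can always be arranged.

\begin{prop}\label{p:rescale}
Let $V$ be a strongly finitely generated VOA over $K$, and let $G$ be a finite group of automorphisms of $V$. Then $V$ has a $G$-invariant integral form.
\end{prop}
\begin{proof}
Choose a finite set $S$ of strong generators, and enlarge it so that it is $G$-stable. Only finitely many of the states $a(i)b$ with $a,b\in S$ and $i\geq0$ are nonzero. Write each of them as
\[
a(i)b=\sum_x\lambda_x\,x\qquad(\lambda_x\in K),
\]
where $x$ runs over monomials of weight $\wt a+\wt b-i-1$. Let $N\in A\setminus\{0\}$ be a common denominator of all the coefficients that occur.

Put $a'=N^{\wt a}a$ for $a\in S$. These states form a $G$-stable set $S'$ of strong generators, and the monomial in $S'$ corresponding to $x$ is $x'=N^{\deg x}x$. Therefore
\[
a'(i)b'=\sum_xN^{\wt a+\wt b-\deg x}\lambda_x\,x'.
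\]
As $\deg x\leq\wt x<\wt a+\wt b$, every exponent is positive and every coefficient lies in $A$. So Proposition \ref{p:straighten} applies to $S'$. The resulting form is $G$-invariant because $G$ permutes the monomials in $S'$.
\end{proof}

\section{Completion of an integral form}\label{s:completion}
Let $R$ be an integral form of a VOA $V$ over $\Qp$. Choose a $\Zp$-basis of each $R_n$ and give $V$ the associated sup-norm, whose unit ball is $R$. The completion is
\[
\Vhat=\Bigl\{\sum_nv_n\ :\ v_n\in V_n,\ \abs{v_n}\to0\Bigr\},\qquad\Bigl\lvert\sum_nv_n\Bigr\rvert=\max_n\abs{v_n}.
\]
The following statement is essentially \cite[Propositions 7.2--7.4]{FM}. We prove it directly, without introducing a Banach space of fields.

\begin{prop}\label{p:complete}
The space $\Vhat$ is a submultiplicative $p$-adic VOA, and the $k$-eigenspace of $L(0)$ is $V_k$ for each $k\in\ZZ$. Automorphisms of $V$ preserving $R$ extend to isometric automorphisms of $\Vhat$.
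\end{prop}
\begin{proof}
Since $R$ is closed under products, $\abs{u(n)v}\leq\abs u\abs v$ on $V$. So each product extends to $\Vhat$ with the same bound, which gives submultiplicativity and axiom (1) of Definition \ref{d:pvoa}. Given $u,v\in\Vhat$, take $u',v'\in V$ close to them. For large $n$ we have $u'(n)v'=0$, and then
\[
\abs{u(n)v}\leq\max\bigl(\abs{u-u'}\abs v,\ \abs{u'}\abs{v-v'}\bigr).
\]
This proves (2).

Up to integer factors, the three kinds of terms in \eqref{eq:jacobi} are bounded by $\abs{u(t+i)v}\abs w$, $\abs u\abs{v(s+i)w}$ and $\abs v\abs{u(r+i)w}$. By (2) the series converge, and their sums are trilinear maps bounded by $\abs u\abs v\abs w$. Thus all the identities in (3), (4) and (5) are equalities of continuous multilinear maps. They hold on the dense subspace $V$, and hence on $\Vhat$. Also $\abs\bone\leq1$ because $\bone\in R$.

By continuity $L(0)\sum v_n=\sum nv_n$, which identifies the eigenspaces and proves (6). Finally, an automorphism preserving $R$ is an isometry of $V$, and so extends to $\Vhat$.
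\end{proof}

Propositions \ref{p:rescale} and \ref{p:complete} prove the general assertion of Theorem \ref{t:main}. It remains to see that the three examples are strongly finitely generated.

\section{The Virasoro and Heisenberg algebras}\label{s:vir}
We use the standard constructions of these VOAs \cite[Chapter 6]{LL}, which are valid over any field of characteristic zero.

The Virasoro VOA of central charge $c\in\Qp$ has the basis $L(-n_1)\cdots L(-n_k)\bone$ with $n_1\geq\dots\geq n_k\geq2$. So it is strongly generated by $\omega$, and Theorem \ref{t:main} holds for it. Apart from products that always vanish, the singular products are
\[
\omega(0)\omega=\omega(-2)\bone,\qquad\omega(1)\omega=2\omega,\qquad\omega(3)\omega=\tfrac c2\bone.
\]
If $c/2\in\Zp$, no rescaling is needed. Proposition \ref{p:straighten} then shows that the $\Zp$-span of the above basis is an integral form, and it is the one completed in \cite[Section 6]{FM}.

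The Heisenberg VOA is $\Qp[h(-1),h(-2),\dots]\bone$, where $\wt h=1$, $h(0)=0$ and $[h(m),h(n)]=m\delta_{m+n,0}$. It is strongly generated by $h$, and the only nonzero singular product is $h(1)h=\bone$. Again no rescaling is needed. The integral form is $\Zp[h(-1),h(-2),\dots]\bone$, and the completion is the $p$-adic VOA called $S_1$ in \cite[Section 9]{FM}.

\section{The \texorpdfstring{$p$}{p}-adic Moonshine module}\label{s:monster}
For a VOA $V$, let $C_2(V)$ be the span of the states $u(-2)v$. The Moonshine module $V^\natural=\CC\bone\oplus V^\natural_2\oplus\cdots$ has the following two properties:
\begin{enumerate}
\item[(M1)] $V^\natural=V^\natural_\QQ\otimes_\QQ\CC$ for a VOA $V^\natural_\QQ$ over $\QQ$ that is stable under the Monster \cite[Chapter 12]{FLM};
\item[(M2)] $V^\natural/C_2(V^\natural)$ is finite-dimensional \cite[Section 12]{DLM}.
\end{enumerate}
The first gives a meaning to the Moonshine module over $\Qp$. The second is the finiteness hypothesis of Zhu's modularity theorem \cite{Zhu}. The next lemma is well known \cite{KL}, and we include its proof for completeness.

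\begin{lem}\label{l:c2}
Let $V=K\bone\oplus V_1\oplus V_2\oplus\cdots$ be a VOA over $K$ with $V/C_2(V)$ finite-dimensional. Then $V$ is strongly finitely generated.
\end{lem}
\begin{proof}
Choose a finite set $S$ of homogeneous states of positive weight which, together with $\bone$, spans $V$ modulo the graded subspace $C_2(V)$. Let $U$ be the span of the monomials, and assume inductively that $V_j\subseteq U$ for all $j<n$. To prove $V_n\subseteq U$ we must show that $U$ contains each $u(-2)v$ of weight $n$, with $u,v$ homogeneous. Here $\wt u<n$, so we may take $u$ to be a monomial.

We show more generally, by induction on the length of the monomial $u$, that $u(-k)v\in U$ whenever it has weight $n$ and $k\geq2$. For $u=\bone$ this state is zero. For $u=a(-m)u'$, formula \eqref{eq:assoc} writes it as a combination of states
\[
a(-m-i)\,u'(i-k)v\qquad\text{and}\qquad u'(-k-m-i)\,a(i)v\qquad(i\geq0).
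\]
The first lies in $U$ because $u'(i-k)v$ has weight less than $n$. The second lies in $U$ because $u'$ is shorter than $u$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
The formation of $V/C_2(V)$ commutes with extension of the ground field. By (M1), (M2) and Lemma \ref{l:c2}, the VOA $V^\natural_\QQ$ is strongly finitely generated, and hence so is $V^\natural_\QQ\otimes\Qp$. Apply Propositions \ref{p:rescale} and \ref{p:complete} to the latter, with $G$ the Monster.
\end{proof}

\begin{rmk}
With $A=\ZZ$, the same argument reproves the existence of a Monster-invariant integral form of $V^\natural$, due to Dong and Griess. We do not claim that our form equals theirs, or that it is self-dual like that of \cite{Carnahan}. As in \cite{FM}, the completion is attached to a choice of form, and Proposition \ref{p:complete} and the next section apply to every choice. Any given form contains our rescaled generators once $N$ is sufficiently divisible. It then contains our form, and our completion injects continuously, with dense image, into its completion.
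\end{rmk}

\section{Characters and \texorpdfstring{$p$}{p}-adic modular forms}\label{s:characters}
Let $V$ be the Heisenberg VOA ($c=1$) or the Moonshine module ($c=24$) over $\Qp$, with the integral form $R$ constructed above. Put $o(v)=v(\wt v-1)$ for homogeneous $v$, extend linearly, and define
\[
Z(v)=q^{-c/24}\sum_{n\geq0}\Tr_{V_n}(o(v))\,q^n,\qquad f(v)=\eta^c\,Z(v),
\]
where $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$. Give $q$-series the sup-norm on coefficients. If $v\in R$ then $o(v)$ preserves each $R_n$, so its traces lie in $\Zp$. Hence $Z$ and $f$ have norm at most $1$, and extend continuously to $\Vhat$. This observation is from \cite[Section 9]{FM}.

Let $E_k$ be the Eisenstein series with constant term $1$, let $\Delta=\eta^{24}$, and let $M_p$ be the closure of $\Qp[E_4,E_6]$. It contains $E_2$ (see \cite{Serre}, and \cite[Section 4]{FM3} regarding $p=2$). For each nonzero even $p$-adic weight $k$ it also contains Serre's Eisenstein series
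\[
G_k^*=\text{constant}+\sum_{n\geq1,\ p\nmid n}\frac{n^{k-1}q^n}{1-q^n}.
\]
We quote the known images of the algebraic character maps:
\begin{enumerate}
\item[(C1)] for the Heisenberg VOA, $f(V)=\Qp[E_2,E_4,E_6]$ \cite{DMN,MT};
\item[(C2)] for the Moonshine module, $Z(V)$ is spanned by the level one modular forms of weight $\geq0$ that are holomorphic on the upper half-plane and have an expansion $a_{-1}q^{-1}+a_1q+a_2q^2+\cdots$ \cite[Theorem 1]{DM}.
\end{enumerate}
These are proved over $\CC$. The VOAs and the spaces of forms are defined over $\QQ$, so they hold over $\QQ$ and hence over $\Qp$.

\begin{thm}\label{t:characters}
In both cases $f$ maps $\Vhat$ into $M_p$. Moreover:
\begin{enumerate}
\item[(a)] for the Heisenberg VOA, $f(\Vhat)$ contains all quasi-modular forms of level one and all the series $G_k^*$;
\item[(b)] for the Moonshine module, let $V^0\subseteq V$ consist of the states $v$ such that $Z(v)$ is a sum of cusp forms. Then $Z$ maps the closure of $V^0$ into $M_p$, and the image contains all cusp forms of level one.
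\end{enumerate}
\end{thm}
\begin{proof}
Since $M_p$ is closed, everything except the claim about $G_k^*$ follows from (C1), (C2) and continuity.

For that claim, consider the states $v_m=h(-m-1)h(-1)\bone$ with $m\geq0$, which have norm $1$. The field of $v_m$ is the normally ordered product of $\frac1{m!}\partial_z^mY(h,z)$ and $Y(h,z)$, whence
\[
o(v_m)=\sum_{n\geq1}\left\{\binom{n-1}m+\binom{-n-1}m\right\}h(-n)h(n).
\]
The operator $h(-n)h(n)$ multiplies a monomial by $n$ times the exponent of $h(-n)$ in it. So its graded trace, multiplied by $\eta$, is $nq^n/(1-q^n)$.

By Mahler's theorem \cite{Mahler}, any continuous function $\varphi\colon\Zp\to\Qp$ has an expansion $\varphi(x)=\sum_mc_m\binom{x-1}m$ with $c_m\to0$. Then $\sum_mc_mv_m$ converges in $\Vhat$, and
\[
f\Bigl(\sum_mc_mv_m\Bigr)=\sum_{n\geq1}\bigl(\varphi(n)+\varphi(-n)\bigr)\frac{nq^n}{1-q^n}.
\]
Take $\varphi(x)=\frac12x^{k-2}$ on $\Zp^\times$ and $\varphi=0$ on $p\Zp$. The right side is then $G_k^*$ up to a constant, which we adjust using $f(\bone)=1$.
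\end{proof}

The case $k=2$ of part (a) is the result of \cite[Section 10]{FM}. For other weights it is due to \cite{BF,FM2}.

\begin{rmk}\label{r:correction}
Theorem 11.1(c) of \cite{FM} states part (b) with the whole positive weight subspace in place of $V^0$. Some restriction is necessary, because $Z(\omega)\notin M_p$ for $p\geq5$. Indeed, with $J=j-744$ we have $Z(\omega)=J+q\,dJ/dq$, so that
\[
\Delta Z(\omega)=(E_4^3-744\Delta)-E_4^2E_6.
\]
By a theorem of Katz \cite{Katz}, for $\lambda\in\Zp^\times$ the operator $[\lambda]$ that multiplies forms of weight $k$ by $\lambda^k$ is an isometry of $\Qp[E_4,E_6]$. Suppose that $g_i\to Z(\omega)$ with $g_i\in\Qp[E_4,E_6]$. Then $[2](\Delta g_i)\to[2](\Delta Z(\omega))$. Each term of this sequence has constant coefficient $0$, while the limit has constant coefficient $2^{12}-2^{14}$, a contradiction. Multiplying by $\Delta$, as in the definition of $f$, removes the problem on all of $\Vhat$. The existence theorem of \cite{FM} is unaffected.
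\end{rmk}

\end{document}
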